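\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\gn}{{\mathfrak n}}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bP}{{\bf P}}
\newcommand{\Bscr}{{\mathcal B}}
\newcommand{\Oscr}{{\mathcal O}}
\newcommand{\Ascr}{{\mathcal A}}
\newcommand{\Cscr}{{\mathcal C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Pj}{{\mathbb P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Pf}{\noindent{\bf Proof.}\par\noindent}
\newcommand{\QED}{\hfill$\blacksquare$\par\medskip}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem*{defi}{Definition}

\begin{document}

\title[Intersections of Springer fibres]
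{\bf On intersections of Springer fibres in $\mathfrak{sl}_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be any set of $n\times n$ matrices and let $\Bscr_\Sigma$ be the
variety of complete flags preserved by $\Sigma.$ For nilpotent matrices this is
an intersection of Springer fibres. It need not be equidimensional, and its
components can dominate any prescribed projective variety. We determine its
dimension: it is always attained by the flag variety of a Levi subgroup. Every
component of maximal dimension is generically a tower of projective spaces, and is
determined by a chain which generalizes a standard Young tableau. For nilpotent
matrices over $\Fq$ the number of points is $q^{\dim\Bscr_\Sigma+o(n^2)},$
uniformly in $q$ and $\Sigma.$ Thus the Spaltenstein--Steinberg dimension formula
and the existence of Richardson orbital varieties extend from one matrix to
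arbitrary families.
\end{abstract}
\maketitle

\section{\bf Introduction}

\subsection{}\label{1.1}
Let $\bG={\bf GL}_n$ over an algebraically closed field, let $\bB$ be the group
of upper triangular matrices, and let $\gn$ be the space of strictly upper
triangular ones. The Springer fibre $\Bscr_x$ of a nilpotent matrix $x$ consists
of the complete flags preserved by $x.$ N.~Spaltenstein \cite{Sp} and R.~Steinberg
\cite{St} proved that all its components have dimension
$\sum_i\binom{\lambda_i^*}{2},$ where $\lambda^*$ is dual to the Jordan type of
$x.$ The components correspond to those of $\Oscr\cap\gn,$ where $\Oscr$ is the
orbit of $x.$ The latter are the orbital varieties, and they have dimension
$\frac12\dim\Oscr.$

\subsection{}\label{1.2}
The study of orbital varieties by A.~Melnikov \cite{M1}, \cite{M2} relies on two
features of type $A.$ First, the components are labelled by standard Young
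tableaux, that is by chains of Young diagrams \cite[2.4.16, 2.4.17]{M1}. Second,
every nilpotent orbit contains a Richardson orbital variety, one whose closure is
the nilradical $\gm_\bP$ of a parabolic subalgebra. In the language of the orbit
method, every $x$ has a polarization \cite{OW}, \cite{H}. Then $\Bscr_x$ has a
component isomorphic to $\bP/\bB.$

The usual proofs of both facts go through the Jordan normal form. Our aim is to show that
the facts survive where there is no normal form at all.

\subsection{}\label{1.3}
For a set $\Sigma$ of matrices let $\Bscr_\Sigma$ be the variety of complete
flags preserved by every element of $\Sigma.$ Linear families of nilpotent matrices
are present in the theory from the start: orbital varieties are built from the
subspaces $\gn\cap^w\gn,$ and the Duflo order of \cite{M1} is their inclusion
order. The varieties $\Bscr_\Sigma$ also occur as fixed point sets of subgroups on
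$\bG/\bB,$ as fibres of the standard resolution of the null cone of several
matrices, and as varieties of composition series of modules.

They behave much worse than Springer fibres, even for commuting matrices with all
products zero. They are not equidimensional (\ref{5.2.1}). Their dimension can be
smaller than $\dim\Bscr_x$ for every $x$ in the span of $\Sigma$ (\ref{5.2.2}).
Any irreducible projective variety is dominated by a component of one of them (\ref{5.2.3}).

\subsection{}\label{1.4}
Let $\Sigma$ act on $V.$ Call a chain $0=G_0\subset\cdots\subset G_m=V$ of stable
subspaces a {\it layering} if every element of $\Sigma$ acts on every
$G_i/G_{i-1}$ by a scalar. Any flag refining a layering lies in $\Bscr_\Sigma.$
Our first result says that these obvious flags account for the dimension.

\begin{thmA}
Let $\Sigma$ be any set of operators on a finite dimensional space $V$ over an
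algebraically closed field, with $\Bscr_\Sigma\ne\emptyset.$ Then
$$\dim\Bscr_\Sigma=\max_G\ \sum_i\binom{\dim G_i/G_{i-1}}{2},$$
where $G$ runs over all layerings. In particular, if the elements of $\Sigma$ are
nilpotent, then
$$\dim\bigcap_{x\in\Sigma}\Bscr_x=\max\{\dim\bG/\bB-\dim\bG/\bP\ :\
\bP\ {\rm parabolic},\ \Sigma\subset\gm_\bP\}.$$
In this case no two parabolic subgroups attaining the maximum are conjugate, and
each of them contains the normalizer of $\Sigma.$
\end{thmA}

The statement is special to type $A$ (\ref{5.2.4}).

\subsection{}\label{1.5}
The irregular behaviour described in \ref{1.3} is confined to components of
smaller dimension. The {\it type} of a layering records the dimensions of its layers and the
scalars acting on them. Types take over the role of Young diagrams.

\begin{thmB}
Every component $Y$ of $\Bscr_\Sigma$ of maximal dimension is determined by a chain
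of types, one for each quotient $V/F_i$ of a general flag $F\in Y.$ At each step
the general fibre of the map forgetting the last subspace is a projective space.
In characteristic zero $Y$ is rational.
\end{thmB}

The precise statement is in \ref{3.2.2}.

\subsection{}\label{1.6}
Over a small finite field the dimension of a variety says little in general about
its number of points. Here it determines that number up to a factor $q^{o(n^2)},$
even for $q=2.$

\begin{thmC}
There is an absolute constant $C$ with the following property. Let $n\geq2,$ let
$q$ be a prime power, and let $\Sigma$ be a set of nilpotent $n\times n$ matrices
over $\Fq$ which preserves a complete flag. Then
$$q^{\dim\Bscr_\Sigma}\ \leq\ |\Bscr_\Sigma(\Fq)|\ \leq\
q^{\dim\Bscr_\Sigma+Cn^2(\log n)^{-1/3}}.$$
\end{thmC}

Let $q$ be a power of $p$ and let $H$ be a $p$-subgroup of ${\bf GL}_n(q).$ Taking
$\Sigma=\{h-1:h\in H\}$ we obtain the number of Sylow $p$-subgroups containing $H.$
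Up to a factor $q^{o(n^2)},$ it is the largest number of Borel subgroups in a
parabolic subgroup whose unipotent radical contains $H.$

\subsection{}\label{1.7}
Theorem A gives the analogue of the formula $\dim\Oscr\cap\gn=\frac12\dim\Oscr$ for
simultaneous conjugacy classes, together with a Richardson component in each of
them (\ref{5.1.1}). It gives a property of the components of a single Springer
fibre (\ref{5.1.2}). It extends the degree bound for Hall polynomials to arbitrary
families of operators (\ref{5.1.3}). Finally, it computes the dimension of the variety of
composition series of any finite dimensional module (\ref{5.1.4}).

\subsection{}\label{1.8}
For one matrix all three theorems follow from \cite{Sp}, \cite{St}, \cite{OW} and
\cite{H}, with a smaller error term in Theorem C. For two or more matrices we know of no earlier
general formula for $\dim\Bscr_\Sigma.$ The intersections studied in \cite{MP} are
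different objects, being intersections of components of one fibre.

As in \cite{Sp} we project a flag to its first line. The Jordan form is replaced by
sums and intersections of layerings. This uncrossing device is standard in
combinatorics, for instance in the work of C.~Greene and D.~Kleitman \cite{GK}.
Filtrations of modules chosen by an extremal principle appear in \cite{HKKP}. The
point here is that uncrossing two layerings of the same type gains at least $1,$
which is exactly what one parameter costs. Over a finite field there are no general
points, and we use simultaneous Diophantine approximation instead. Rounding a weight
vector in this way goes back to A.~Frank and \'E.~Tardos \cite{FT}.

We do not treat the inclusion order on orbital variety closures, which is the subject of
\cite{M1}, and we do not describe the components of smaller dimension. We do not
expect the error term in Theorem C to be optimal.

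\subsection{}\label{1.9}
Section 2 contains the elementary properties of layerings. Theorems A and B are
proved in section 3, and Theorem C in section 4. Section 5 gives the consequences
and the examples. An index of notation follows it.

\section{\bf Combinatorics of layerings}

\subsection{\bf Layerings and their types}

\subsubsection{}\label{2.1.1}
Let $V$ be a finite dimensional vector space over a field $\K$ and let $\Sigma$ be
a set of linear operators on $V.$ ``Stable'' always means stable under $\Sigma.$
Write $\Bscr_\Sigma(V)$ for the set of complete stable flags. We assume throughout
that it is not empty. Every stable subquotient of $V$ then has a complete stable flag too.

\subsubsection{}\label{2.1.2}
It is convenient to allow layers of dimension zero.

\begin{defi}
A layering of $V$ is a chain $0=G_0\subset\cdots\subset G_m=V$ together with
functions $\chi_i:\Sigma\to\K$ such that $(x-\chi_i(x))G_i\subset G_{i-1}$ for all
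$x\in\Sigma$ and all $i.$ Put $h_i=\dim G_i/G_{i-1}$ and $h(G)=(h_1,\ldots,h_m).$
The type of $G$ is $\tau=(h_i,\chi_i)_{i=1}^m.$ It is reduced if all $h_i>0.$
\end{defi}

We say that $V$ {\it admits} $\tau$ if it has a layering of type $\tau.$ Set
$$\psi(\tau)=\psi(h)=\sum_i\binom{h_i}{2},\qquad
\Psi(V)=\max\{\psi(\tau):V\ {\rm admits}\ \tau\}.$$
A layering or a type attaining the maximum is called {\it optimal}. Deleting the
zero layers does not change $\psi.$ By the Jordan--H\"older theorem the stable
subquotients of $V$ admit only finitely many reduced types altogether. A layering
of a quotient $V/F$ will be written as a chain $F=G_0\subset\cdots\subset G_m=V.$

If the elements of $\Sigma$ are nilpotent, then $\chi_i=0$ on every nonzero layer.
The layerings of reduced type are then the parabolic subgroups $\bP$ with
$\Sigma\subset\gm_\bP,$ and $\psi=\dim\bG/\bB-\dim\bG/\bP.$

\subsubsection{}\label{2.1.3}
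\begin{lemma}
\begin{itemize}
\item[(i)] If $\ell$ is a stable line then $\Psi(V)\geq\Psi(V/\ell).$
\end{itemize}
If $\K$ is algebraically closed, then moreover
\begin{itemize}
\item[(ii)] $\dim\Bscr_\Sigma(V)\geq\Psi(V);$
\item[(iii)] the stable subspaces $F$ for which $V/F$ admits a given type form a
closed subset of a Grassmannian.
\end{itemize}
\end{lemma}
\Pf
For (i) add $\ell$ as a new first layer. For (ii) note that the flags refining a
layering are stable, and form a product of flag varieties of dimension $\psi(h).$
The set in (iii) is the image of a closed subvariety of a partial flag variety.
\QED

\subsection{\bf Sums and intersections}

\subsubsection{}\label{2.2.1}
Let $G$ and $G'$ be layerings of $V/F$ and $V/F'$ with the same functions
$\chi_1,\ldots,\chi_m.$ The chains $(G_i\cap G'_i)$ and $(G_i+G'_i),$ with these
functions, are layerings of $V/(F\cap F')$ and $V/(F+F').$ We denote them by
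$G\cap G'$ and $G+G'.$ The dimension formula for two subspaces gives
$$h(G\cap G')+h(G+G')=h(G)+h(G').$$
Suppose that $h(G)=h(G')=h.$ Then $h(G\cap G')=h+e$ and $h(G+G')=h-e$ for some
$e\in\Z^m,$ and
$$\psi(h+e)+\psi(h-e)=2\psi(h)+\sum_ie_i^2.\eqno{(*)}$$

\subsubsection{}\label{2.2.2}
\begin{lemma}
Let $\ell\ne\ell'$ be stable lines such that $V/\ell$ and $V/\ell'$ admit the same
type $\tau.$ Then
$$\Psi(V)+\Psi(V/(\ell+\ell'))\geq2\psi(\tau)+1.$$
\end{lemma}
\Pf
Apply \ref{2.2.1}. The entries of $h+e$ add up to $\dim V$ and those of $h$ add up to
$\dim V-1.$ So $e$ is a nonzero integer vector, and $\sum e_i^2\geq1.$
\QED

\subsubsection{}\label{2.2.3}
\begin{lemma}
Two layerings of $V$ of the same optimal type coincide.
\end{lemma}
\Pf
Apply \ref{2.2.1} with $F=F'=0.$ Both $\psi(h\pm e)$ are at most $\Psi(V)=\psi(h),$
so $(*)$ forces $e=0.$ Thus $\dim G_i\cap G_i'=\dim G_i$ for every $i.$
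\QED

\section{\bf Description of the components of maximal dimension}

In this section $\K$ is algebraically closed.

\subsection{\bf The dimension}

\subsubsection{}\label{3.1.1}
The following estimate is the key step. The set $Z$ in it carries the topology
induced by the Zariski topology, and need not be closed or constructible.

\begin{prop}
Let $Z\subset\Pj(V)$ be a nonempty irreducible set of stable lines, spanning a
subspace of dimension $s.$ If $\Psi(V/\ell)\geq c$ for all $\ell\in Z,$ then
$$\Psi(V)\geq c+s-1.$$
\end{prop}
\Pf
We use induction on $s.$ The case $s=1$ is \ref{2.1.3}(i). Let $s\geq2.$

Choose an optimal reduced type of $V/\ell$ for each $\ell\in Z.$ This splits $Z$ into
finitely many subsets, and one of them, say $Z',$ is dense in $Z.$ So $Z'$ is
irreducible and has the same span $S$ as $Z.$ Let $\tau$ be the corresponding type, and
set $c'=\psi(\tau)\geq c.$

Fix $\ell_1\in Z'.$ The set $Z'\setminus\{\ell_1\}$ is nonempty and open in $Z',$ so
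it is irreducible and spans $S.$ Its image in $\Pj(V/\ell_1)$ is therefore an
irreducible set of stable lines spanning $S/\ell_1.$ By \ref{2.2.2} every
$\ell\in Z'\setminus\{\ell_1\}$ satisfies
$$\Psi(V/(\ell_1+\ell))\geq2c'+1-\Psi(V).$$
The induction hypothesis for $V/\ell_1$ gives
$$c'=\Psi(V/\ell_1)\geq(2c'+1-\Psi(V))+(s-2).$$
Hence $\Psi(V)\geq c'+s-1.$
\QED

\subsubsection{}\label{3.1.2}
We can now prove Theorem A.

\begin{theorem}
$\dim\Bscr_\Sigma(V)=\Psi(V).$
\end{theorem}
\Pf
By \ref{2.1.3}(ii) only the upper bound is needed. We use induction on $\dim V,$ the
case $V=0$ being trivial. Let $Y$ be a component of $\Bscr_\Sigma(V)$ and let
$Z\subset\Pj(V)$ be its image under $F\mapsto F_1.$ The fibre over any $\ell\in Z$
has dimension at least $\dim Y-\dim Z,$ and it embeds in $\Bscr_\Sigma(V/\ell).$ By
induction $\Psi(V/\ell)\geq\dim Y-\dim Z.$ The span of $Z$ has dimension at least
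$\dim Z+1,$ so \ref{3.1.1} gives $\Psi(V)\geq\dim Y.$
\QED

The second formula of Theorem A is the translation given in \ref{2.1.2}. For nilpotent $\Sigma,$ conjugate
parabolic subgroups give layerings of the same type, and an element normalizing
$\Sigma$ carries a layering to one of the same type. So the last assertion of Theorem A follows
from \ref{2.2.3}.

\subsection{\bf Chains of types}

\subsubsection{}\label{3.2.1}
Let $Z_\tau(V)$ be the set of stable lines $\ell$ such that $V/\ell$ admits $\tau.$
It is closed by \ref{2.1.3}(iii).

\begin{lemma}
Set $\delta=\Psi(V)-\psi(\tau).$ Every component of $Z_\tau(V)$ has dimension at most
$\delta.$ At most one has dimension $\delta,$ and such a component is a projective
subspace.
\end{lemma}
\Pf
By \ref{3.1.1} every component spans a subspace of dimension at most $\delta+1.$
This proves everything except uniqueness.

Suppose that $\Pj(S)\ne\Pj(S')$ both have dimension $\delta$ and lie in $Z_\tau(V).$
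Take $\ell'\in\Pj(S')\setminus\Pj(S).$ By \ref{2.2.2},
$\Psi(V/(\ell+\ell'))\geq\psi(\tau)+1-\delta$ for all $\ell\in\Pj(S).$ The image of
$S$ in $V/\ell'$ has dimension $\delta+1,$ so \ref{3.1.1} applied to $V/\ell'$ gives
$\Psi(V/\ell')\geq\psi(\tau)+1.$ Now apply \ref{3.1.1} to $V$ and the irreducible set
$\Pj(S')\setminus\Pj(S),$ which spans $S'.$ We get
$\Psi(V)\geq\psi(\tau)+1+\delta,$ a contradiction.
\QED

\subsubsection{}\label{3.2.2}
Let $n=\dim V$ and $d=\Psi(V).$ Let $Y$ be a component of $\Bscr_\Sigma(V)$ of
dimension $d.$ Denote by $Y_i$ its image under $F\mapsto(F_1,\ldots,F_i),$ and set
$d_i=\dim Y_i.$ Thus $Y_0$ is a point and $Y_n=Y.$ Theorem B is the following
statement.

\begin{theorem}
\begin{itemize}
\item[(i)] There are reduced types $\tau_1,\ldots,\tau_n$ such that
$\psi(\tau_i)=d-d_i$ and $V/F_i$ admits $\tau_i$ for all $F\in Y.$
\item[(ii)] The general fibre of $Y_i\to Y_{i-1}$ is a projective subspace of
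$\Pj(V/F_{i-1}).$ If ${\rm char}\,\K=0$ then $Y$ is rational.
\item[(iii)] Two components of dimension $d$ which satisfy {\rm(i)} with the same
$\tau_1,\ldots,\tau_n$ coincide.
\end{itemize}
\end{theorem}
\Pf
(i) Every fibre of $Y\to Y_i$ has dimension at least $d-d_i.$ So
$\Psi(V/F_i)\geq d-d_i$ everywhere on $Y_i,$ by \ref{3.1.2}. Some reduced type
$\tau_i$ is optimal on a dense subset of $Y_i,$ and it is then admitted everywhere on
$Y_i$ by \ref{2.1.3}(iii).

If a type $\tau$ is admitted everywhere on $Y_i,$ the preimage of $Y_i$ in
$\Bscr_\Sigma(V)$ has dimension at least $d_i+\psi(\tau).$ Hence
$\psi(\tau)\leq d-d_i.$ This gives $\psi(\tau_i)=d-d_i.$ It also shows that each of the
finitely many reduced types with $\psi>d-d_i$ is admitted only on a proper closed
subset. So $\Psi(V/F_i)=d-d_i$ on a dense open subset $U_i$ of $Y_i.$

(ii) Take a point of $U_{i-1}$ and set $V'=V/F_{i-1}.$ The fibre of $Y_i$ over this
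point lies in $Z_{\tau_i}(V'),$ and all its components have dimension at least
$$d_i-d_{i-1}=\Psi(V')-\psi(\tau_i).$$
By \ref{3.2.1} the fibre is the unique component of $Z_{\tau_i}(V')$ of this
dimension, and it is a projective subspace. In characteristic zero the general fibres
are reduced. Over a dense open subset of $Y_{i-1}$ they therefore form the
projectivization of a vector bundle. By induction every $Y_i$ is rational.

(iii) The description of the fibres in (ii) shows that $Y_i$ is determined by
$Y_{i-1}$ and $\tau_i.$
\QED

\noindent{\bf Remark.}\ \ For one nilpotent operator the kernels of its powers form
an optimal layering, whose layers are the columns of the Young diagram. So the
$\tau_i$ can be taken to be a chain of Young diagrams, that is a standard tableau,
and we recover the labelling of \cite{Sp}.

\section{\bf Stable flags over a finite field}

In this section $\K=\Fq,$ the elements of $\Sigma$ are nilpotent and $\dim V\leq n.$
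The stable lines are the lines in the common kernel of $\Sigma.$ We write $\la\ ,\ \ra$
and $|\ |$ for the standard scalar product and norm.

The argument of \ref{3.1.1} passes to the lines of one type at each of up to $n$
steps. This costs nothing for an irreducible set, but it is too expensive for a
finite one. We shall arrange to sort the lines only $n^{o(1)}$ times.

\subsection{\bf Frames}

\subsubsection{}\label{4.1.1}
Fix an integer $L\geq2.$ We keep track of only $L$ layers.

\begin{defi}
A frame is a chain
$G=(A_1\subset B_1\subset A_2\subset\cdots\subset A_L\subset B_L)$ of stable subspaces
with $\Sigma B_i\subset A_i.$ It is a frame over $F$ if $F\subset A_1.$ Put
$h(G)=(\dim B_i/A_i)_{i=1}^L.$
\end{defi}

Frames can be added and intersected term by term. As in \ref{2.2.1},
$$h(G\cap G')+h(G+G')=h(G)+h(G').$$
For a stable subspace $F$ and $a\in{\mathbb R}_{\geq0}^L$ set
$$W(F)=\max\tfrac12|h(G)|^2,\qquad v_a(F)=\max\la a,h(G)\ra,$$
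the maxima being taken over all frames over $F.$ Both depend only on $V/F.$ A frame
attaining $v_a(F)$ is called $a$-optimal over $F.$ For a stable line
$\ell\not\subset F$ put
$$y_a(F,\ell)=v_a(F)-v_a(F+\ell).$$

\subsubsection{}\label{4.1.2}
\begin{lemma}
\begin{itemize}
\item[(i)] $0\leq W(F)-W(F+\ell)\leq n$ and $0\leq y_a(F,\ell)\leq\max_ia_i.$
\item[(ii)] If $S$ is a sum of stable lines, then
$W(0)\geq W(S)+\frac12(\dim S)^2-\frac{n^2}{2L^2}.$
\item[(iii)] If $h=h(G)$ for a frame $G$ attaining $W(F),$ then
$$W(F)-\tfrac12|a-h|^2\leq v_a(F)-\tfrac12|a|^2\leq W(F).$$
\item[(iv)] If $F\subset F'$ and $\ell\not\subset F',$ then
$y_a(F',\ell)\leq y_a(F,\ell).$
\end{itemize}
\end{lemma}
\Pf
(i) A frame over $F+\ell$ is a frame over $F.$ Conversely, adding $\ell$ to all terms
of a frame over $F$ either leaves $h$ unchanged or lowers one entry by $1.$

(ii) Put the layer $0\subset S$ in front of a frame over $S.$ Then delete the smallest
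of the $L+1$ layers, which has dimension at most $n/L.$

(iii) Use $\la a,h\ra-\frac12|a|^2=\frac12|h|^2-\frac12|a-h|^2.$

(iv) Take $a$-optimal frames over $F'$ and over $F+\ell.$ Their intersection is a
frame over $F$ and their sum is a frame over $F'+\ell.$
\QED

\subsubsection{}\label{4.1.3}
The sum of two $a$-optimal frames over $F$ is $a$-optimal, since their intersection
cannot do better than $v_a(F).$ So there is a largest one, which we denote by
$G_a(F).$ For the same reason $G_a(F)+G_a(F+\ell)$ is $a$-optimal over $F+\ell,$
whence $G_a(F)\subset G_a(F+\ell).$ Set
$$e_a(F,\ell)=h(G_a(F))-h(G_a(F+\ell))\in\Z^L.$$
Its entries lie in $[-n,n],$ and $\la a,e_a(F,\ell)\ra=y_a(F,\ell).$

\begin{lemma}
Let $\ell_1,\ldots,\ell_t$ be stable lines, independent modulo $F,$ and set
$F_j=F+\ell_1+\cdots+\ell_j.$ Suppose that $e_a(F,\ell_j)=e$ and
$y_a(F_{j-1},\ell_j)=\la a,e\ra$ for all $j.$ Then for $0\leq j\leq t$ there is an
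$a$-optimal frame $J_j$ over $F_j$ with $h(J_j)=h(G_a(F))-je.$
\end{lemma}
\Pf
Set $J_0=G_a(F)$ and $J_j=J_{j-1}+G,$ where $G=G_a(F+\ell_j).$ Assume the assertion
for $j-1.$ The hypothesis gives
$$v_a(F_{j-1})+v_a(F+\ell_j)=v_a(F)+v_a(F_j).$$
Hence $J_{j-1}\cap G$ is $a$-optimal over $F$ and $J_j$ is $a$-optimal over $F_j.$ The
first of these frames contains $G_a(F),$ so it equals $G_a(F).$ Therefore
$h(J_j)=h(J_{j-1})+h(G)-h(G_a(F))=h(J_{j-1})-e.$
\QED

\subsection{\bf A homogeneous sequence of lines}

\subsubsection{}\label{4.2.1}
Set
$$R=4L^2,\qquad Q=9L^3,\qquad H=Q^L,\qquad\Ascr=\{0,1,\ldots,H\}^L,$$
$$P=H|\Ascr|+1,\qquad M=(2n+1)^{L|\Ascr|}.$$

\subsubsection{}\label{4.2.2}
\begin{lemma}
Let $s\geq1$ and let $\Cscr$ be a set of at least $(2M)^Pq^s$ stable lines. Then $\Cscr$
contains independent lines $\ell_1,\ldots,\ell_s$ such that the spaces
$F_j=\ell_1+\cdots+\ell_j$ have the following properties for every $a\in\Ascr.$
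\begin{itemize}
\item[(i)] The function $j\mapsto v_a(F_j)$ is convex on $\{0,\ldots,s\}.$
\item[(ii)] If it is affine on an interval, then there are $u,e\in\Z^L$ such that
for each $j$ in that interval some $a$-optimal frame over $F_j$ has $h=u-je.$
\end{itemize}
\end{lemma}
\Pf
We choose the lines in rounds, and stop as soon as $s$ lines have been chosen. Round
$i$ starts with the span $F$ of the lines chosen so far and a nonempty set $\Cscr_{i-1}$ of
lines not in $F.$ Initially $F=0$ and $\Cscr_0=\Cscr.$

Take $\Cscr_i'\subset\Cscr_{i-1}$ with $|\Cscr_i'|\geq|\Cscr_{i-1}|/M$ on which
$e_a(F,\cdot)$ is constant for every $a\in\Ascr.$ Let $y_a^{(i)}$ be the value of
$y_a(F,\cdot)$ on $\Cscr_i'.$ When the current span is $F_j,$ call $\ell\in\Cscr_i'$
eligible if $\ell\not\subset F_j$ and $y_a(F_j,\ell)=y_a^{(i)}$ for all $a\in\Ascr.$
Append eligible lines one at a time until there are none. Let $\Cscr_i$ consist of the
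lines of $\Cscr_i'$ outside the resulting span.

No line of $\Cscr_i$ is eligible at the end of the round. By \ref{4.1.2}(iv),
$y_a^{(i+1)}\leq y_a^{(i)}$ for all $a,$ with strict inequality for some $a.$ The
integer $\sum_ay_a^{(i)}$ lies between $0$ and $H|\Ascr|,$ so at most $P$ rounds can
start. On the other hand, a subspace of dimension less than $s$ contains fewer than
$q^s$ lines. So as long as we have not stopped, induction gives
$|\Cscr_i|\geq(2M)^{P-i}q^s$ for $i\leq P,$ and a new round starts. Thus we do obtain
$s$ lines.

If $\ell_j$ was chosen in round $i,$ then $v_a(F_{j-1})-v_a(F_j)=y_a^{(i)}.$ This
proves (i). A maximal interval on which $v_a(F_j)$ is affine is made up of the consecutive
rounds $i_1,\ldots,i_2$ having a given value of $y_a^{(i)}.$ All lines chosen in these rounds
lie in $\Cscr'_{i_1}.$ So \ref{4.1.3} applies, with $F$ the span at the start of
round $i_1.$ This proves (ii).
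\QED

\subsection{\bf Counting lines and flags}

\subsubsection{}\label{4.3.1}
The next result replaces \ref{3.1.1}.

\begin{prop}
Let $n\geq RH$ and $\delta\geq0,$ and set $s=\lceil\delta+3n/L\rceil.$ The number of
stable lines with $W(0)-W(\ell)\leq\delta$ is less than $(n+1)^L(2M)^Pq^s.$
\end{prop}
\Pf
Suppose not. Then there are at least $(2M)^Pq^s$ such lines for which $W(\ell)$ is
attained by frames with one and the same vector $h=a^0.$ Apply \ref{4.2.2} to them. In
particular $s\leq n.$ Write $w(j)=W(F_j).$

{\it Step 1. A lower bound for $w.$} Each of our lines has $W(\ell)=\frac12|a^0|^2$
and $v_{a^0}(\ell)\geq|a^0|^2.$ Also $v_{a^0}(0)\leq w(0)+\frac12|a^0|^2$ by
\ref{4.1.2}(iii). Hence $y_{a^0}(0,\ell)\leq\delta.$ By \ref{4.1.2}(iii) and (iv), for
$j\geq1,$
$$w(j)\geq v_{a^0}(\ell_1)-(j-1)\delta-\tfrac12|a^0|^2\geq w(0)-j\delta.$$

{\it Step 2. An interior maximum.} For $0\leq j\leq s$ set
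$$g(j)=\left(1-\tfrac1L\right)\left(sj-\tfrac12j^2\right),\qquad
\Phi(j)=w(j)-w(0)+g(j).$$
Then $\Phi(0)=0,$ and $\Phi(s)\leq n^2/(2L^2)$ by \ref{4.1.2}(ii). Since
$(1-\frac1L)s\geq\delta+2n/L,$ Step 1 gives $\Phi(j)\geq2nj/L-j^2/2.$ At
$j=\lceil2n/L\rceil$ this is at least $2n^2/L^2-\frac12.$ So a point $k$ at which
$\Phi$ is maximal satisfies
$$\Phi(k)\geq\max(\Phi(0),\Phi(s))+n^2/L^2.\eqno{(1)}$$
The increments of $w$ lie in $[-n,0]$ and those of $g$ lie in $[0,n].$ Hence $k$ and $s-k$
are both at least $n/L^2.$ By the maximality of $\Phi(k),$ for integers $0\leq r\leq n/L^2,$
$$w(k+r)+w(k-r)-2w(k)\leq\left(1-\tfrac1L\right)r^2.\eqno{(2)}$$

{\it Step 3. Rounding.} Let $h=h(G)$ for a frame $G$ attaining $W(F_k).$ By
Dirichlet's theorem there are an integer $t$ with $1\leq t\leq H$ and a vector $b\in\Z^L$ such that
$|th_i/n-b_i|\leq1/Q$ for all $i.$ Since $0\leq h_i\leq n$ we have $b\in\Ascr.$ Set
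$$\eta=n/t,\qquad a=\eta b,\qquad\beta=\lfloor\eta/R\rfloor.$$
As $\eta\geq R,$ we have $\beta\geq1$ and $R\beta\leq\eta\leq2R\beta.$ Also
$2\beta\leq n/L^2.$ Moreover
$$|a-h|^2\leq L\eta^2/Q^2\leq4LR^2\beta^2/Q^2<\beta^2/L.$$
Put $f(j)=v_a(F_j)-\frac12|a|^2.$ Since $v_a=\eta v_b,$ the function $f$ is convex and
its increments lie in $\eta\Z.$ By \ref{4.1.2}(iii),
$$f(j)\leq w(j)\ \ {\rm for\ all}\ j,\qquad w(k)<f(k)+\beta^2/(2L).\eqno{(3)}$$

{\it Step 4. The contradiction.} Suppose first that $f$ is not affine on
$[k-\beta,k+\beta].$ Then its slope jumps by at least $\eta$ at a point within distance
$\beta$ of $k.$ By convexity
$$f(k+2\beta)+f(k-2\beta)-2f(k)\geq\eta\beta\geq R\beta^2.$$
By (3) the same expression for $w$ exceeds $(R-1)\beta^2>4\beta^2.$ This contradicts (2)
with $r=2\beta.$

So $f$ is affine on $[k-\beta,k+\beta].$ By \ref{4.2.2}(ii) there are $a$-optimal frames
over the $F_j$ in this range with $h=u-(j-k)e,$ where $e\in\Z^L.$ If $e\ne0,$ then
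$$w(k+\beta)+w(k-\beta)\geq|u|^2+\beta^2|e|^2\geq2f(k)+\beta^2
>2w(k)+\left(1-\tfrac1L\right)\beta^2.$$
Here we used $\frac12|u|^2\geq\la a,u\ra-\frac12|a|^2=f(k)$ and (3). This contradicts (2)
with $r=\beta.$

Finally let $e=0.$ Then $f$ is constant on the interval, so $f(s)\geq f(k)$ by
convexity. By (3), $w(s)>w(k)-\beta^2/(2L).$ As $g(s)\geq g(k),$ we get
$\Phi(s)>\Phi(k)-n^2/L^2.$ This contradicts (1).
\QED

\subsubsection{}\label{4.3.2}
Let us prove Theorem C.\par
\Pf
An optimal layering over $\overline{\mathbb F}_q$ is unique of its type by \ref{2.2.3}.
So it is fixed by Frobenius and is defined over $\Fq.$ Thus $\Psi(V),$ computed over
$\Fq,$ equals $\dim\Bscr_\Sigma.$ The flags refining this layering give the lower
bound.

For the upper bound let $n\geq RH$ and set
$$K=(2n+1)(n+1)^L(2M)^Pq^{3n/L+1}.$$
By \ref{4.1.2}(i) the difference $W(0)-W(\ell)$ takes at most $2n+1$ values. So
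\ref{4.3.1} gives $\sum_\ell q^{W(\ell)}\leq Kq^{W(0)},$ the sum being over all stable
lines. A stable flag of $V$ is a stable line $\ell$ together with a stable flag of
$V/\ell.$ By induction on $\dim V,$ with $n$ and $L$ fixed, the number of stable flags is
at most $K^{\dim V}q^{W(0)}.$

The gaps of a frame can be filled by stable flags so as to give a layering. Hence
$W(0)\leq\Psi(V)+n/2.$

Now take $L=\lfloor(\log n)^{1/3}\rfloor.$ The numbers $R,$ $H,$ $|\Ascr|$ and $P$ are all
$\exp(O(L^2\log L))=n^{o(1)}.$ So for large $n$ we have $L\geq2$ and $n\geq RH,$ and
$\log_qK\leq3n/L+n^{o(1)}$ uniformly in $q.$ This proves the theorem for large $n.$ The
remaining values of $n$ are covered by enlarging $C,$ since there are at most $q^{n^2}$
flags.
\QED

\section{\bf Orbital varieties and examples}

From now on $\K$ is algebraically closed.

\subsection{\bf Consequences}

\subsubsection{}\label{5.1.1}
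Let $\bG$ act on $r$-tuples of matrices by simultaneous conjugation. For an orbit $\Oscr,$
the components of $\Oscr\cap\gn^r$ are the analogues of orbital varieties.

\begin{cor}
Suppose that $\Oscr$ meets $\gn^r.$ Among the standard parabolic subgroups with
$\Oscr\cap\gm_\bP^r\ne\emptyset$ choose one with $\dim\gm_\bP$ minimal. Then
$$\dim(\Oscr\cap\gn^r)=\dim\Oscr-\dim\gm_\bP.$$
Moreover $\Oscr\cap\gm_\bP^r$ is a single $\bP$-orbit, and it is a component of
$\Oscr\cap\gn^r$ of this dimension.
\end{cor}
\Pf
Take $x\in\Oscr\cap\gm_\bP^r$ and let $\Sigma$ be the set of its entries. Consider the map
$\bG\to\Oscr,$ $g\mapsto g^{-1}xg.$ The preimage of $\Oscr\cap\gn^r$ is
$\{g:g\bB\in\Bscr_\Sigma\}.$ By Theorem A it has dimension
$\dim\bP=\dim\bG-\dim\gm_\bP.$ The preimage of $\Oscr\cap\gm_\bP^r$ is $\bP,$ by
\ref{2.2.3}. All fibres of the map have dimension $\dim\bG-\dim\Oscr,$ and the assertions
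follow.
\QED

\subsubsection{}\label{5.1.2}
In the following sense every component of a Springer fibre is controlled by a
Richardson component.

\begin{cor}
Let $Y$ be a component of $\Bscr_x.$ There is a parabolic subgroup $\bP$ such that $x$
lies in the dense $\bP$-orbit of $\gm_\bP$ and every nilpotent $x'$ with
$Y\subset\Bscr_{x'}$ lies in $\gm_\bP.$
\end{cor}
\Pf
Let $\Sigma$ be the set of all such $x'.$ Then $Y\subset\Bscr_\Sigma\subset\Bscr_x,$ so
$\dim\Bscr_\Sigma=\dim\Bscr_x.$ Take $\bP$ as in Theorem A for $\Sigma.$ It attains the
maximum for $\{x\}$ as well. By \ref{5.1.1} and \ref{1.1} the $\bP$-orbit of $x$ has dimension
$\frac12\dim\Oscr=\dim\gm_\bP.$
\QED

\subsubsection{}\label{5.1.3}
\begin{cor}
Let $Z$ be an irreducible locally closed family of stable subspaces of $V$ of a given
dimension. If $\Psi(U)+\Psi(V/U)\geq c$ for all $U\in Z,$ then $\dim Z\leq\Psi(V)-c.$
\end{cor}
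\Pf
The stable flags through $U$ form $\Bscr_\Sigma(U)\times\Bscr_\Sigma(V/U),$ which has
dimension at least $c.$ Hence $\dim Z+c\leq\dim\Bscr_\Sigma(V)=\Psi(V).$
\QED

For one nilpotent operator this is the bound $n(\lambda)-n(\mu)-n(\nu)$ for the degree of a
Hall polynomial \cite[Ch.~II, \S4]{Mac}.

\subsubsection{}\label{5.1.4}
\begin{cor}
Let $N$ be a finite dimensional module over a $\K$-algebra $A.$ The variety of
composition series of $N$ has dimension $\max\sum_i\binom{m_i}{2}.$ The maximum is over the
filtrations of $N$ whose $i$-th quotient is a direct sum of $m_i$ copies of one simple
module.
\end{cor}
\Pf
Replace $A$ by its image in ${\rm End}\,N.$ Choose an idempotent $e$ such that $eAe$ is
basic and Morita equivalent to $A.$ The map $N'\mapsto eN'$ gives a bijective morphism from
the variety of composition series onto $\Bscr_\Sigma(eN),$ where $\Sigma=eAe.$ It matches the
filtrations in the statement with the layerings of $eN.$ Apply \ref{3.1.2}.
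\QED

\subsection{\bf Examples}

\subsubsection{}\label{5.2.1}
Let $\Sigma=\gn\cap^w\gn$ for a permutation $w.$ This space is spanned by the matrix units
$e_{i,j}$ such that $i<j$ and $i$ precedes $j$ in the word form of $w$ \cite[2.2.4]{M1}. It is
normalized by the diagonal matrices, so its optimal layerings consist of coordinate
subspaces. Hence
$$\dim\Bscr_\Sigma=\max_\varphi\sum_t\binom{|\varphi^{-1}(t)|}{2},$$
where $\varphi:\{1,\ldots,n\}\to\Z$ runs over the functions with $\varphi(i)<\varphi(j)$
whenever $e_{i,j}\in\Sigma.$

For example let $w=[3,4,1,2],$ so that $\Sigma$ is spanned by $e_{1,2}$ and $e_{3,4}.$ Write
$v_1,\ldots,v_4$ for the standard basis. The flags with $F_2=\K v_1+\K v_3$ form
$\Pj^1\times\Pj^1.$ Any other stable flag has either $F_1=\K v_1$ and
$F_3=\K v_1+\K v_2+\K v_3,$ or $F_1=\K v_3$ and $F_3=\K v_1+\K v_3+\K v_4.$ So
$\Bscr_\Sigma$ is the union of a surface and two lines.

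\subsubsection{}\label{5.2.2}
Let $V$ be the direct sum of the module $\K[x,y]/(x,y)^2$ and its dual, and let
$\Sigma=\{x,y\}.$ Every nonzero linear combination of $x$ and $y$ has Jordan type
$(2,2,1,1),$ so its Springer fibre has dimension $7.$

The common kernel of $\Sigma$ and the quotient $V/\Sigma V$ both have dimension $3.$ Thus
there is a layering with $h=(3,3),$ and there is no other with fewer than three nonzero layers. A
layering with three or more nonzero layers has $\psi\leq6.$ Hence $\dim\Bscr_\Sigma=6.$

\subsubsection{}\label{5.2.3}
The following is a variant of a construction of M.~Reineke \cite{R}. Let
$X\subset\Pj^{r-1}$ be an irreducible projective variety cut out by forms of degree
$d+1\geq2,$ and let $A$ be its homogeneous coordinate ring. Set $V=A_d^*\oplus A_{d+1}^*.$
Let the coordinates $x_1,\ldots,x_r$ act by contraction $A_{d+1}^*\to A_d^*$ and by zero on
$A_d^*.$ Their common kernel is $A_d^*.$

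Consider the open subset of $\Bscr_\Sigma$ on which $F_2\not\subset A_d^*.$ There $F_2$
projects onto a line $\K\phi\subset A_{d+1}^*,$ and $x_i\phi=c_i\phi'$ for a generator $\phi'$
of $F_1$ and some $c\ne0.$ The functional $\phi'$ kills all multiples of the forms
$c_ix_j-c_jx_i.$ So $\phi',$ and with it $\phi,$ is proportional to evaluation at $c,$ and
$c\in X.$ Conversely every point of $X$ arises in this way.

Therefore a component of $\Bscr_\Sigma$ dominates $X.$ If $X$ is a complex elliptic curve,
this component is not rational, and by Theorem B it does not have maximal dimension.

\subsubsection{}\label{5.2.4}
In a complex simple Lie algebra not of type $A$ the minimal nilpotent orbit $\Oscr$ is not a
Richardson orbit \cite[Ch.~7]{CM}. For $x\in\Oscr\cap\gm_\bP$ one then has
$\frac12\dim\Oscr<\dim\gm_\bP,$ so that $\dim\Bscr_x>\dim\bP/\bB.$ Thus the second formula of
Theorem A fails there already for one element, and it characterizes type $A.$

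\bigskip
\centerline{INDEX OF NOTATION}
\medskip
\noindent
\begin{tabular}{llll}
\ref{1.1}&$\bG,\ \bB,\ \gn,\ \Bscr_x$&\ref{3.2.1}&$Z_\tau(V)$\\
\ref{1.2}&$\gm_\bP$&\ref{3.2.2}&$Y_i,\ d_i,\ \tau_i$\\
\ref{1.3}&$\Bscr_\Sigma$&\ref{4.1.1}&$L,\ W(F),\ v_a(F),\ y_a(F,\ell)$\\
\ref{2.1.2}&$h(G),\ \tau,\ \psi,\ \Psi(V)$&\ref{4.1.3}&$G_a(F),\ e_a(F,\ell)$\\
\ref{2.2.1}&$G\cap G',\ G+G'$&\ref{4.2.1}&$R,\ Q,\ H,\ \Ascr,\ P,\ M$\\
\end{tabular}

\end{document}
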